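\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bR}{\bm{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
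\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the stability of the solenoidal HUP]{A short proof of the optimal stability hierarchy of the Heisenberg Uncertainty Principle for solenoidal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maz'ya asked for the best constant in the Heisenberg Uncertainty Principle for divergence-free fields. Cazacu, Flynn and Lam found it in the plane, and Hamamoto in dimensions $N\ge3$. Recently Do, Duong, Lam, Lu and Nguyen proved a sharp hierarchy of stability estimates for this inequality. We give a short proof of their theorem. The Fourier transform preserves the deficit and turns a divergence-free field into a field tangent to the spheres. One separation of variables then diagonalizes the deficit, and the hierarchy is read off from its first five eigenvalues. The proof needs neither the poloidal--toroidal decomposition theorem nor any fourth order problem. In dimension three it also shows that the last constant of the product form is sharp. The same radial lemma gives the companion hierarchy for the second order Caffarelli--Kohn--Nirenberg inequality.
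\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{The Heisenberg Uncertainty Principle for solenoidal fields}
For vector fields $\bU$ on $\R^N$, the Heisenberg Uncertainty Principle (HUP) is the inequality
\begin{equation}\label{HUP}
\int_{\R^N}|\nabla\bU|^2dx\int_{\R^N}|x|^2|\bU|^2dx\ \ge\ C^2\Big(\int_{\R^N}|\bU|^2dx\Big)^2
\end{equation}
with $C=\frac N2$. Maz'ya \cite[Section 3.9]{Maz18} asked how much the constant improves when $\bU$ is solenoidal, that is, $\dv\bU=0$. The case $N=2$ was settled by Cazacu, Flynn and Lam \cite{CFL22}, and the other cases by Hamamoto.

\begin{theorema}[\cite{Ham23}]\label{THam}
For $N\ge3$, the best constant in \eqref{HUP} for solenoidal fields is $C_N=1+\frac12\sqrt{N^2-4N+12}$, and it is attained.
\end{theorema}

Hamamoto splits $\bU$ into a poloidal and a toroidal part. The poloidal part is described by a scalar potential, and each spherical mode of this potential leads to a one-dimensional minimization problem of the fourth order. That problem is the main difficulty of \cite{Ham23}; see also \cite{HOT}. Theorem \ref{THam} is not used below, and it follows from our proof.

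\subsection{The second order Caffarelli--Kohn--Nirenberg inequality}
Let $N\ge2$ and $a>-1$, and put
\[
I_1(f):=\int_{\R^N}|\Delta f|^2|x|^{-2a}dx,\qquad I_2(f):=\int_{\R^N}|\nabla f|^2|x|^{2+2a}dx .
\]
The same fourth order problem appears in the spherical modes of the second order Caffarelli--Kohn--Nirenberg (CKN) inequality \cite{CFL23,DN26}
\begin{equation}\label{CKN}
I_1(f)^{\frac12}I_2(f)^{\frac12}\ \ge\ \frac{N+4a+2}{2}\int_{\R^N}|\nabla f|^2dx .
\end{equation}
For $a=0$ this is the HUP for curl-free fields of \cite{CFL22}.

\subsection{Sharp stability}
Following Bianchi and Egnell \cite{BE91}, one asks whether the deficit of a sharp inequality controls the squared distance to its extremals. For the scalar HUP, the optimal estimate of this kind is due to Cazacu, Flynn, Lam and Lu \cite{CFLL24}. For \eqref{CKN} with $a=0$ we refer to \cite{DoLL,HY,DLLN}, and for a weighted second order HUP to \cite{Chen}.

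Do, Duong, Lam, Lu and Nguyen \cite{DDLLN} obtained sharp stability estimates, with chains of remainder terms, for Theorem \ref{THam} and for \eqref{CKN}. For solenoidal fields they start from Hamamoto's decomposition and from his formulas for the poloidal integrals. They lift the $k$-th mode of the potential to $\R^{N+2k}$, take the Fourier transform there, and reach a weighted Gaussian Poincar\'e inequality after two changes of function. The toroidal part needs a separate argument, by Hermite expansions. Their later work \cite{DDLLN2} on a second order solenoidal HUP uses the same decomposition and the same lifting. Our purpose is to prove the stability theorems of \cite{DDLLN} by a more direct route.

\subsection{Main results}
We keep the notation of \cite{DDLLN}. With $\|\cdot\|$ the norm of $L^2(\R^N)$, the deficits in product form and in sum form are
\begin{align*}
\delta_{1,N}(\bU)&:=\|\nabla\bU\|\,\big\||x|\bU\big\|-C_N\|\bU\|^2,\\
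\delta_{2,N}(\bU)&:=\|\nabla\bU\|^2+\big\||x|\bU\big\|^2-2C_N\|\bU\|^2 .
\end{align*}
Write $x=r\sigma$ with $\sigma\in\bS^{N-1}$, and let $\cH_k$ be the space of spherical harmonics of degree $k$. Hamamoto's poloidal generator and profiles are
\begin{gather*}
\bD f:=\sigma\Delta_\sigma f-(r\partial_r+N-1)\nabla_\sigma f,\\
f_k(r):=r^{k-1}e^{-\frac{r^2}2}\,{}_1F_1\Big(\frac{N+2k-\sqrt{(N+2k)^2-8(N+k-2)}}4,\ \frac{N+2k}2,\ \frac{r^2}2\Big).
\end{gather*}
Let $\cA_N$ be the space of antisymmetric matrices. Let $\cM_N$ consist of the tuples $\cB=(B^1,\dots,B^N)$ of symmetric matrices with
\begin{equation}\label{MN}
\Tr B^l=0,\qquad \sum_iB^i_{il}=0,\qquad B^i_{jl}+B^j_{il}+B^l_{ij}=0
\end{equation}
for all indices, and write $\cB x\cdot x:=(B^ix\cdot x)_{i=1}^N$. Define
\begin{gather*}
\cE_1:=\{\bD(f_1\phi):\phi\in\cH_1\},\qquad \cE_2:=\cE_1+\{\bD(f_2\phi):\phi\in\cH_2\},\\
\cT_1:=\{Ax\,e^{-r^2/2}:A\in\cA_N\},\qquad \cT_2:=\cT_1+\{(\cB x\cdot x)e^{-r^2/2}:\cB\in\cM_N\}.
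\end{gather*}
The hierarchy involves four nested spaces and four constants, whose sum is $4$:
\begin{align*}
\cF_1&:=\cE_1,&\Lambda_1&:=N-\sqrt{N^2-4N+12},\\
\cF_2&:=\cE_1+\cT_1,&\Lambda_2&:=\sqrt{N^2+16}-N,\\
\cF_3&:=\cE_2+\cT_1,&\Lambda_3&:=N+2-\sqrt{N^2+16},\\
\cF_4&:=\cE_2+\cT_2,&\Lambda_4&:=\sqrt{N^2-4N+12}-N+2 .
\end{align*}
The constants are positive for $N\ge4$. For $N=3$ they equal $0,2,0,2$.

We put $\bU_\lambda:=\lambda^{N/2}\bU(\lambda\,\cdot)$, $\cF_\lambda:=\{\bU_\lambda:\bU\in\cF\}$ and $\cF^{\rm dil}:=\bigcup_{\lambda>0}\cF_\lambda$. All distances are taken in $L^2(\R^N)$. A constant in a chain of distances is called \emph{sharp} if equality holds for some field for which the corresponding distance is not zero.

\begin{theorem}\label{thm:prod}
Let $N\ge3$, let $\bU\ne0$ be solenoidal, and let $\lambda_*:=\big(\||x|\bU\|/\|\nabla\bU\|\big)^{1/2}$. Then
\begin{equation}\label{prod}
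\delta_{1,N}(\bU)\ \ge\ \sum_{i=1}^4\frac{\Lambda_i}2\dist\big(\bU,(\cF_i)_{1/\lambda_*}\big)^2\ \ge\ \sum_{i=1}^4\frac{\Lambda_i}2\dist\big(\bU,\cF_i^{\rm dil}\big)^2 .
\end{equation}
In the last sum, the first three constants are sharp if $N\ge4$, and both nonzero constants are sharp if $N=3$.
\end{theorem}

This follows by a dilation from an estimate at a fixed scale.

\begin{theorem}\label{thm:sum}
Let $N\ge3$. Every solenoidal field satisfies
\begin{equation}\label{sum}
\delta_{2,N}(\bU)\ \ge\ \sum_{i=1}^4\Lambda_i\dist(\bU,\cF_i)^2 ,
\end{equation}
and all the constants are sharp.
\end{theorem}

These two statements contain \cite[Theorems 1.1--1.4]{DDLLN}. They imply $\delta_{2,N}(\bU)\ge4\dist(\bU,\cF_4)^2$ and $\delta_{1,N}(\bU)\ge2\dist(\bU,\cF_4^{\rm dil})^2$, which is \cite[Corollary 1.5]{DDLLN}. The sharpness of the constant $2$ is left open there. Our test fields prove it for $N=3$; we make no claim about it for $N\ge4$.

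We turn to \eqref{CKN}, whose deficits are
\begin{align*}
\delta_{1,a}(f)&:=I_1(f)^{\frac12}I_2(f)^{\frac12}-\tfrac12(N+4a+2)\|\nabla f\|^2,\\
\delta_{2,a}(f)&:=I_1(f)+I_2(f)-(N+4a+2)\|\nabla f\|^2 .
\end{align*}
Let $\kappa:=1+a$, $s:=\frac{r^{2\kappa}}{2\kappa}$, $\mu_1:=1+\frac N{2\kappa}$ and $b_1:=\frac12\big(\mu_1-\sqrt{\mu_1^2-2/\kappa}\big)$. Define
\begin{align*}
\cG_1&:=\{\alpha\nabla e^{-s}:\alpha\in\R\},\\
\cG_2&:=\big\{\nabla\big[\big(\alpha+\beta s+r\,{}_1F_1(b_1,\mu_1,s)\phi(\sigma)\big)e^{-s}\big]:\alpha,\beta\in\R,\ \phi\in\cH_1\big\},
\end{align*}
and, with $C_k(N,a):=\sqrt{(N+2a)^2+4k(k+N-2)}-(N+2a)$,
\[
\Theta_1:=\min\{4\kappa,\,C_1(N,a)\},\qquad\Theta_2:=\min\{8\kappa,\ C_1(N,a)+4\kappa,\ C_2(N,a)\}-\Theta_1 .
\]
Let $X_a$ be the completion of $\{f\in C_0^\infty(\R^N):I_1(f)<\infty\}$ in the norm $(I_1(f)+I_2(f)+\|\nabla f\|^2)^{1/2}$. The next result is \cite[Theorems 1.7 and 1.8]{DDLLN}.

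\begin{theorem}\label{thm:CKN}
Let $N\ge2$, $a>-1$, $0\ne f\in X_a$ and $\lambda_*:=(I_2(f)/I_1(f))^{1/(4\kappa)}$. Then
\begin{align}
\delta_{1,a}(f)\ &\ge\ \sum_{i=1}^2\frac{\Theta_i}2\dist\big(\nabla f,(\cG_i)_{1/\lambda_*}\big)^2\ \ge\ \sum_{i=1}^2\frac{\Theta_i}2\dist\big(\nabla f,\cG_i^{\rm dil}\big)^2,\label{CKNprod}\\
\delta_{2,a}(f)\ &\ge\ \sum_{i=1}^2\Theta_i\dist(\nabla f,\cG_i)^2 .\label{CKNsum}
\end{align}
Both constants in \eqref{CKNsum} are sharp. The constant $\frac{\Theta_1}2$ in the last sum of \eqref{CKNprod} is sharp if $C_1(N,a)\le4\kappa$, that is, if $a\ge\frac18\big(\sqrt{N^2+4N-4}-N-6\big)$.
\end{theorem}

\subsection{Notation and conventions}
A solenoidal field is any $\bU\in H^1(\R^N;\R^N)$ with $|x|\bU\in L^2$ and $\dv\bU=0$. This class contains the one used in \cite{DDLLN}. The Fourier transform is unitary, and its variable is $\xi=\rho\sigma$. Functions on the Fourier side may be complex-valued. The operators $\nabla_\sigma$ and $\Delta_\sigma$ act on vector fields through their Cartesian components. We set
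\[
m:=\frac{N-2}2,\qquad c_k:=k(k+N-2),
\]
so that $-\Delta_\sigma=c_k$ on $\cH_k$ and $m^2+c_k=(k+m)^2$. The norm of $L^2_+:=L^2((0,\infty),\rho\,d\rho)$ is written $\|\cdot\|_+$. The letter $c$ without an index denotes a nonzero constant.

\subsection{Strategy}
We take the Fourier transform of the field itself, before any decomposition. The form $\|\nabla\bU\|^2+\||x|\bU\|^2$ does not change, and the constraint becomes $\sigma\cdot\widehat\bU(\rho\sigma)=0$. This condition contains no derivative and is the same on every sphere. So no potential is needed to solve it, and the variables separate as they do for the scalar harmonic oscillator. The only effect of the constraint is that the angular eigenvalues become $c_k-N+3$ and $c_k$, with $k\ge1$. The smallest one is $2$, which gives $C_N=1+\sqrt{m^2+2}$.

The ingredients have precedents. In dimension three, Bialynicki-Birula and Bialynicka-Birula \cite{BB12} derive uncertainty relations for photons by separating variables for transverse fields in momentum space, and they arrive at a radial oscillator. In \cite{BB26} they obtain for electromagnetic fields the bound $\frac52$, which is the value of $C_3$. The relation $\xi\cdot\widehat\bU=0$ is used for the toroidal part in \cite{DDLLN2}, where the numbers $c_k-N+3$ also occur, in the ordering of the levels. The reading of the constants as spectral gaps, and the dilation from the sum form to the product form, are taken from \cite{CFLL24,DLLN,DDLLN}. What we add is that one expansion of $\widehat\bU$ gives the whole hierarchy in every dimension.

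For Theorem \ref{thm:CKN} we stay closer to \cite{DDLLN}, from which we take the Hankel transform of real order. We apply it directly to the three integrals, as is done with the Fourier transform in \cite{DLLN} for $a=0$. This removes the completion of the square and the separate treatment of the radial mode.

Section \ref{sec:pre} collects classical facts. In Section \ref{sec:sol} we diagonalize $\delta_{2,N}$. Theorems \ref{thm:prod} and \ref{thm:sum} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:CKN} in Section \ref{sec:CKN}.

\section{Preliminaries}\label{sec:pre}

We use twice the following form of Parseval's identity. Let $X\subset H$ be Hilbert spaces with inner products $q$ and $\langle\cdot,\cdot\rangle$. Suppose that $(e_\alpha)\subset X$ is an orthonormal basis of $H$ and that $q(v,e_\alpha)=E_\alpha\langle v,e_\alpha\rangle$ for all $v\in X$. Then $(e_\alpha/\sqrt{E_\alpha})$ is an orthonormal basis of $X$, and so
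\begin{equation}\label{Parseval}
q(v,v)=\sum_\alpha E_\alpha|\langle v,e_\alpha\rangle|^2,\qquad v\in X .
\end{equation}

\subsection{The radial oscillator}
Let $\nu>0$. The normalized Laguerre functions
\[
\ell_{\nu,j}(\rho):=c\,\rho^\nu L_j^{(\nu)}(\rho^2)e^{-\rho^2/2},\qquad j\ge0,
\]
form an orthonormal basis of $L^2_+$, and $\ell=\ell_{\nu,j}$ solves
\begin{equation}\label{ODE}
-\ell''-\frac1\rho\ell'+\Big(\frac{\nu^2}{\rho^2}+\rho^2\Big)\ell=(2\nu+2+4j)\,\ell ;
\end{equation}
see \cite[(5.1.1), (5.1.2) and Theorem 5.7.1]{Szego}.

\begin{lemma}\label{lem:rad}
If $q_\nu(w):=\|w'\|_+^2+\nu^2\|w/\rho\|_+^2+\|\rho w\|_+^2$ is finite, then
\[
q_\nu(w)=\sum_{j\ge0}(2\nu+2+4j)\,|\langle w,\ell_{\nu,j}\rangle_+|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{ODE} and an integration by parts, the hypothesis of \eqref{Parseval} holds for $w$ with compact support in $(0,\infty)$. Such functions are dense for $q_\nu$. Indeed, multiply $w$ by cutoffs $\chi$ which equal $1$ on $[\varepsilon,1/\varepsilon]$ and satisfy $|\chi'|\le C/\rho$, and use $w/\rho\in L^2_+$.
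\end{proof}

\subsection{Tangent fields on the sphere}
Let $N\ge3$. In this subsection we identify spherical harmonics with homogeneous harmonic polynomials. For $k\ge1$ put
\[
\cY_k^P:=\{\nabla_\sigma p:p\in\cH_k\},\qquad\cY_k^T:=\{\bP\in(\cH_k)^N:x\cdot\bP=0\}.
\]
Choose a real orthonormal basis of each of these subspaces of $L^2(\bS^{N-1};\R^N)$, and let $\cY$ be the union of these bases. Set
\[
\tau_{\bY}:=c_k-N+3\quad\text{if }\bY\in\cY_k^P,\qquad\tau_{\bY}:=c_k\quad\text{if }\bY\in\cY_k^T .
\]
The elements of $\cY$ are the classical vector spherical harmonics (see, e.g., \cite{Fol89}). We include a proof of what we need.

\begin{lemma}\label{lem:sph}
The set $\cY$ is an orthonormal basis of the tangent $L^2$ fields on $\bS^{N-1}$. Every tangent $H^1$ field $\bV$ satisfies
\[
\int_{\bS^{N-1}}|\nabla_\sigma\bV|^2d\sigma=\sum_{\bY\in\cY}\tau_{\bY}\Big|\int_{\bS^{N-1}}\bV\cdot\bY\,d\sigma\Big|^2 .
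\]
\end{lemma}

\begin{proof}
\emph{Orthogonality.} Two spaces of the same type and of different degrees are orthogonal, because the $\cH_k$ are orthogonal eigenspaces of $\Delta_\sigma$. For harmonic $\bP$ we have $\Delta(x\cdot\bP)=2\dv\bP$, so every $\bP\in\cY_k^T$ is divergence-free. For $p\in\cH_l$, the homogeneous polynomial $\bP\cdot\nabla p=\dv(p\bP)$ then has integral zero over the unit ball, hence over the sphere. Thus $\cY_k^T\perp\cY_l^P$.

\emph{Completeness.} It suffices to show that the tangential part of every $\bP\in(\cH_k)^N$ lies in the span of $\cY$. For $k=0$ we have $\bP=\nabla(x\cdot\bP)$. For $k\ge1$ let $h:=\dv\bP\in\cH_{k-1}$ and $\bR:=|x|^2\nabla h-(N+2k-4)h\,x$. Then
\[
\Delta\bR=0,\qquad\dv\bR=-(N+2k-2)(N+k-3)\,h,
\]
and the tangential part of $\bR$ is $\nabla_\sigma h$. After adding a multiple of $\bR$ to $\bP$, we may therefore assume $\dv\bP=0$. Then $p:=x\cdot\bP\in\cH_{k+1}$, and $\bP-\frac1{k+1}\nabla p\in\cY_k^T$ by Euler's identity.

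\emph{Eigenvalues.} By \eqref{Parseval} for the $H^1$ inner product, it remains to check that the tangential part of $-\Delta_\sigma\bY$ is $\tau_{\bY}\bY$. This is clear on $\cY_k^T$. For $p\in\cH_k$ we have $\nabla_\sigma p=\nabla p-kp\,\sigma$ on the sphere. The components of $\nabla p$ lie in $\cH_{k-1}$, and
\[
\Delta_\sigma(p\,\sigma)=2\nabla_\sigma p-(c_k+N-1)p\,\sigma .
\]
So the tangential part of $-\Delta_\sigma\nabla_\sigma p$ is $(c_{k-1}+2k)\nabla_\sigma p=(c_k-N+3)\nabla_\sigma p$.
\end{proof}

\subsection{The Hankel transform}
For $n\ge0$, the transform $H_nu(\rho):=\int_0^\infty u(t)J_n(\rho t)\,t\,dt$ is a unitary involution of $L^2_+$. For $\gamma>0$ one has \cite[Section 13.3]{Watson}
\begin{equation}\label{Weber}
H_n\big[\rho^{\gamma-1}e^{-\rho^2/2}\big](t)=c\,t^ne^{-t^2/2}\,{}_1F_1\Big(\frac{n+1-\gamma}2,\ n+1,\ \frac{t^2}2\Big).
\end{equation}
For $\phi\in\cH_k$ and $u\in L^2_+$, Bochner's relation \cite[Chapter IV]{SW71} reads
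\begin{equation}\label{Bochner}
\big(r^{-m}u(r)\phi(\sigma)\big)^{\wedge}=(-\mathrm i)^k\rho^{-m}\,H_{k+m}u(\rho)\,\phi(\sigma).
\end{equation}
In the solenoidal problem these formulas serve only to recognize the spaces $\cF_i$.

\section{Solenoidal fields: the Fourier reduction}\label{sec:sol}

\subsection{The expansion of the deficit}
For $\bY\in\cY$ and $j\ge0$ define $\nu_{\bY}$ and the field $\bE_{\bY,j}$ by
\[
\nu_{\bY}:=\sqrt{m^2+\tau_{\bY}},\qquad\widehat\bE_{\bY,j}(\rho\sigma):=\epsilon_{\bY}\,\rho^{-m}\ell_{\nu_{\bY},j}(\rho)\,\bY(\sigma).
\]
Here $\epsilon_{\bY}=1$ if $\bY$ is even and $\epsilon_{\bY}=\mathrm i$ if $\bY$ is odd, so that $\bE_{\bY,j}$ is real. The right-hand side is tangent to the spheres, decays rapidly, and lies in $H^1$ since $\nu_{\bY}>m$. Hence the $\bE_{\bY,j}$ are smooth solenoidal fields. They are orthonormal in $L^2(\R^N)$.

\begin{proposition}\label{prop:exp}
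Let $N\ge3$. Every solenoidal field has an expansion $\bU=\sum a_{\bY,j}\bE_{\bY,j}$ in $L^2(\R^N)$, and
\begin{equation}\label{exp}
\delta_{2,N}(\bU)=\sum_{\bY\in\cY}\sum_{j\ge0}\Big(2\nu_{\bY}+4j-\sqrt{N^2-4N+12}\Big)\,|a_{\bY,j}|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\xi\cdot\widehat\bU=0$, Lemma \ref{lem:sph} gives $\widehat\bU(\rho\sigma)=\rho^{-m}\sum_{\bY}w_{\bY}(\rho)\bY(\sigma)$ with $\sum\|w_{\bY}\|_+^2=\|\bU\|^2$. Expanding each $w_{\bY}$ in the basis $(\ell_{\nu_{\bY},j})_j$ gives the first claim. By Plancherel's identity, polar coordinates and Lemma \ref{lem:sph},
\begin{align*}
\|\nabla\bU\|^2+\big\||x|\bU\big\|^2&=\int_{\R^N}\Big(|\partial_\rho\widehat\bU|^2+\frac{|\nabla_\sigma\widehat\bU|^2}{\rho^2}+\rho^2|\widehat\bU|^2\Big)d\xi\\
&=\sum_{\bY}\Big(\Big\|w_{\bY}'-\frac m\rho w_{\bY}\Big\|_+^2+\tau_{\bY}\Big\|\frac{w_{\bY}}\rho\Big\|_+^2+\|\rho w_{\bY}\|_+^2\Big).
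\end{align*}
As $\tau_{\bY}\ge2$, both $w_{\bY}/\rho$ and $w_{\bY}'$ lie in $L^2_+$. Thus $(|w_{\bY}|^2)'$ and $|w_{\bY}|^2/\rho$ are integrable on $(0,\infty)$, so $w_{\bY}$ vanishes at both ends and the cross term $-m\int_0^\infty(|w_{\bY}|^2)'d\rho$ is zero. The last sum is therefore $\sum_{\bY}q_{\nu_{\bY}}(w_{\bY})$. We apply Lemma \ref{lem:rad} and subtract $2C_N\|\bU\|^2$.
\end{proof}

\subsection{Back to the physical variable}

\begin{lemma}\label{lem:id}
The fields $\bE_{\bY,0}$ with $\bY\in\cY_k^P$ span $\{\bD(f_k\phi):\phi\in\cH_k\}$. Those with $\bY\in\cY_k^T$ span $\{\bP(x)e^{-r^2/2}:\bP\in\cY_k^T\}$. Moreover,
\[
\cY_1^T=\{Ax:A\in\cA_N\},\qquad\cY_2^T=\{\cB x\cdot x:\cB\in\cM_N\}.
\]
\end{lemma}

\begin{proof}
On $\cY_k^P$ the number $\nu=\nu_{\bY}$ satisfies $4\nu^2=(N+2k)^2-8(N+k-2)$. Let $\psi:=rf_k(r)\phi(\sigma)$, which is smooth on $\R^N$. By \eqref{Bochner} and \eqref{Weber} with $n=k+m$ and $\gamma=\nu$,
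\[
\widehat\psi=c\,\rho^{\nu-m-1}e^{-\rho^2/2}\phi(\sigma).
\]
Comparing radial and tangential parts, we see that
\[
\bD(\psi/r)=x\Delta\psi-(r\partial_r+N-1)\nabla\psi=\Big(\sum_l\partial_l(x_i\partial_l-x_l\partial_i)\psi\Big)_{i=1}^N .
\]
The operators $x_i\partial_l-x_l\partial_i$ generate rotations, so they commute with the Fourier transform. Hence
\[
\big(\bD(f_k\phi)\big)^\wedge=\mathrm i\big(\xi\,(\xi\cdot\nabla\widehat\psi)-\rho^2\nabla\widehat\psi\big)=-\mathrm i\rho\nabla_\sigma\widehat\psi=c\,\rho^{-m}\ell_{\nu,0}(\rho)\nabla_\sigma\phi ,
\]
which is the first claim. On $\cY_k^T$ we have $\nu_{\bY}=k+m$, and the second claim is \eqref{Bochner} and \eqref{Weber} with $n=k+m$ and $\gamma=n+1$, applied to each component.

Finally, $x\cdot Ax\equiv0$ means that $A$ is antisymmetric. The three conditions in \eqref{MN} say that $\cB x\cdot x$ is harmonic, divergence-free and orthogonal to $x$. We saw in the proof of Lemma \ref{lem:sph} that the second one follows from the other two.
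\end{proof}

\section{Stability of the solenoidal HUP: proofs of Theorems \ref{thm:prod} and \ref{thm:sum}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:sum}}
Call the coefficient of $|a_{\bY,j}|^2$ in \eqref{exp} the \emph{level} of $\bE_{\bY,j}$, and put $S:=\sqrt{N^2-4N+12}\le N$. The first levels are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|l}
\bY\in&j&\tau_{\bY}&2\nu_{\bY}&\text{level}\\\hline
\cY_1^P&0&2&S&0\\
\cY_1^T&0&N-1&N&\Lambda_1\\
\cY_2^P&0&N+3&\sqrt{N^2+16}&\Lambda_1+\Lambda_2\\
\cY_2^T&0&2N&N+2&\Lambda_1+\Lambda_2+\Lambda_3\\
\cY_1^P&1&2&S&\Lambda_1+\Lambda_2+\Lambda_3+\Lambda_4=4
\end{array}
\]
All the other levels are at least $4$. This is clear if $j\ge1$. If $k\ge3$, then $\tau_{\bY}\ge c_3-N+3=2N+6$, so that $4\nu_{\bY}^2\ge S^2+8N+16\ge(S+4)^2$.

By Lemma \ref{lem:id}, $\cF_i$ is spanned by the fields in the first $i$ rows of the table. Therefore
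\[
\sum_{i=1}^4\Lambda_i\dist(\bU,\cF_i)^2=\sum_{\bY,j}\Big(\sum_{i:\ \bE_{\bY,j}\notin\cF_i}\Lambda_i\Big)|a_{\bY,j}|^2 .
\]
The inner sum equals the level for the fields in the table, and it equals $4$ for all the others. Comparing with \eqref{exp} gives \eqref{sum}.

For the sharpness, let $\bG_i$ be one of the fields $\bE_{\bY,j}$ in row $i+1$, for $1\le i\le4$. No row is empty; for instance $(x_2x_3,-x_1x_3,0,\dots,0)\in\cY_2^T$. Then $\delta_{2,N}(\bG_i)=\Lambda_1+\dots+\Lambda_i$, while $\dist(\bG_i,\cF_l)$ is $1$ for $l\le i$ and $0$ for $l>i$. So $\bG_i$ gives equality in \eqref{sum}, and its $i$-th distance is not zero.\qed

\subsection{Proof of Theorem \ref{thm:prod}}
The map $\bU\mapsto\bU_\lambda$ is an isometry of $L^2$ which preserves solenoidal fields. It multiplies $\|\nabla\bU\|$ by $\lambda$ and $\||x|\bU\|$ by $\lambda^{-1}$. Hence $2\delta_{1,N}(\bU)=\delta_{2,N}(\bU_{\lambda_*})$, and \eqref{sum} applied to $\bU_{\lambda_*}$ gives \eqref{prod}.

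Let $l\le i\le3$. The angular factor $\bY$ of $\widehat\bG_i$ is orthogonal to all those which occur in $\cF_l$, and dilations do not change angular factors. Hence $\bG_i\perp\cF_l^{\rm dil}$ and $\dist(\bG_i,\cF_l^{\rm dil})=1$. By \eqref{prod} and the arithmetic-geometric mean inequality,
\[
\tfrac12(\Lambda_1+\dots+\Lambda_i)\le\delta_{1,N}(\bG_i)\le\tfrac12\delta_{2,N}(\bG_i)=\tfrac12(\Lambda_1+\dots+\Lambda_i).
\]
So $\bG_i$ gives equality throughout \eqref{prod}. If $N=3$, a field $\bE_{\bY,0}$ with $\bY\in\cY_3^P$ has level $7-3=4$. With this field in place of $\bG_4$, the same argument applies to $i=4$.\qed

\begin{remark}
The toroidal estimate \cite[Theorem 1.6]{DDLLN} is also contained in \eqref{exp}. If $\bU$ is solenoidal and $x\cdot\bU=0$, then $\dv\widehat\bU=0$. Testing this equation with $\chi(\rho)\phi(\sigma)$, where $\chi\in C_0^\infty(0,\infty)$ and $\phi\in\cH_k$, shows that $w_{\bY}=0$ for $\bY\in\cY_k^P$. Only the eigenvalues $2\nu_{\bY}+2+4j=N+2k+4j$ remain, and so
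\[
\|\nabla\bU\|^2+\big\||x|\bU\big\|^2-(N+2)\|\bU\|^2\ \ge\ 2\dist(\bU,\cT_1)^2+2\dist(\bU,\cT_2)^2 ,
\]
with equality for $\bG_3$.
\end{remark}

\section{The second order CKN inequality: proof of Theorem \ref{thm:CKN}}\label{sec:CKN}

In this section $N\ge2$ and $\kappa=1+a>0$.

\subsection{One spherical mode}
Let $f\in C_0^\infty(\R^N)$ with $I_1(f)<\infty$. The integrals $I_1(f)$, $I_2(f)$ and $\|\nabla f\|^2$ split over an orthonormal basis of spherical harmonics. So we first take a single mode $f=r^kg(r)\phi(\sigma)$, with $\phi\in\cH_k$ of norm one and $k\ge0$. By Taylor's formula, $g$ is smooth on $[0,\infty)$. Put
\[
t:=\frac{r^\kappa}{\sqrt\kappa},\qquad f=r^{-m}u(t)\phi(\sigma),\qquad n:=\frac{k+m}\kappa,\qquad\omega_k:=\frac{\sqrt{(m+\kappa)^2+c_k}}\kappa\ge1 ,
\]
and let $\cL_n:=\partial_t^2+t^{-1}\partial_t-n^2t^{-2}$. We have $r\partial_r=\kappa t\partial_t$, $r^{2a+1}dr=t\,dt$ and $\Delta f=\kappa r^{2a-m}(\cL_nu)\phi$. Therefore
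\begin{gather*}
I_1(f)=\kappa^2\|\cL_nu\|_+^2,\qquad\|\nabla f\|^2=-\int_{\R^N}f\Delta f\,dx=-\kappa\langle u,\cL_nu\rangle_+,\\
I_2(f)=\|\kappa(tu)'-(m+\kappa)u\|_+^2+c_k\|u\|_+^2=\kappa^2\big(\|(tu)'\|_+^2+\omega_k^2\|u\|_+^2\big),
\end{gather*}
where the cross term vanishes because $\int_0^\infty(tu)'\,tu\,dt=0$. Integration by parts and Bessel's equation give
\[
H_n(\cL_nu)=-\rho^2H_nu,\qquad H_n\big((tu)'\big)=-(\rho H_nu)' .
\]
There is no contribution from $t=0$. Indeed $u=c\,t^ng(r)$, and $t^{-n}J_n(\rho t)$ is a smooth function of $t^2$, so the boundary terms are $O(t^{2n}(r+t^2))$. In terms of $w:=\sqrt\kappa\,\rho H_nu$ we obtain
\begin{equation}\label{dict}
\|\nabla f\|^2=\|w\|_+^2,\qquad I_1(f)+I_2(f)=\kappa\,q_{\omega_k}(w).
\end{equation}
Since $I_2(f)$ controls $\|u\|_+^2$, the definition of $w$ and the identities \eqref{dict} extend by continuity to the modes of every $f\in X_a$.

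\subsection{The eigenfunctions}
Let $F_{\phi,j}$ be the mode with $u=\kappa^{-1/2}H_n[\ell_{\omega_k,j}/\rho]$, so that $w=\ell_{\omega_k,j}$. Since $s=t^2/2$, formula \eqref{Weber} shows that $F_{\phi,j}=r^kh(s)\phi(\sigma)$, where $h$ is a linear combination of the entire functions
\begin{equation}\label{hs}
e^{-s}{}_1F_1\big(\tfrac{n+1-\omega_k}2-i,\,n+1,\,s\big)={}_1F_1\big(\tfrac{n+1+\omega_k}2+i,\,n+1,\,-s\big),\qquad0\le i\le j .
\end{equation}

We check that $F:=F_{\phi,j}$ belongs to $X_a$. As $s\to\infty$, the $l$-th derivative of ${}_1F_1(\alpha,\beta,-s)$ is $O(s^{-\alpha-l})$ \cite[Chapter 13]{AS}. With the polynomial $p:=h(0)r^k\phi$ we thus have, for $l\le2$,
\[
\nabla^lF=O\big(r^{-m-\kappa-\kappa\omega_k-l}\big)\quad(r\to\infty),\qquad\nabla^l(F-p)=O\big(r^{k+2\kappa-l}\big)\quad(r\to0).
\]
Take a radial $\chi\in C_0^\infty(\R^N)$ equal to $1$ near $0$, and set $F_\varepsilon:=\chi(\varepsilon x)F-\chi(x/\varepsilon)(F-p)$. This function is smooth, compactly supported and harmonic near $0$. By the bounds above, the three integrals of $F-F_\varepsilon$ are $O(\varepsilon^{2\kappa})$. Hence $F\in X_a$.

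For $k=0$ we have $\omega_0=n+1$, so \eqref{hs} is $e^{-s}$ times a polynomial of degree $i$. For $k=1$ we have $n+1=\mu_1$ and $\omega_1^2=\mu_1^2-2/\kappa$. Thus $\cG_1$ is spanned by the field $\nabla F_{\phi,j}$ with $(k,j)=(0,0)$, and $\cG_2$ by those with $(k,j)\in\{(0,0),(0,1),(1,0)\}$.

\subsection{Conclusion}
Note that $\kappa(2\omega_k+2)-(N+4a+2)=C_k(N,a)$. By \eqref{dict} and Lemma \ref{lem:rad}, the fields $\nabla F_{\phi,j}$ are orthonormal, and every $f\in X_a$ satisfies
\[
\nabla f=\sum_{\phi,j}a_{\phi,j}\nabla F_{\phi,j},\qquad\delta_{2,a}(f)=\sum_{\phi,j}\big(C_k(N,a)+4\kappa j\big)|a_{\phi,j}|^2 ,
\]
where $k$ is the degree of $\phi$. The level $C_k(N,a)+4\kappa j$ increases in $k$ and in $j$, and it vanishes at $(k,j)=(0,0)$. Its minimum over $(0,1)$ and $(1,0)$ is $\Theta_1$. Its minimum over $k+j\ge2$ is $\Theta_1+\Theta_2$. On these three sets of indices, the coefficient of $|a_{\phi,j}|^2$ on the right-hand side of \eqref{CKNsum} is $0$, $\Theta_1$ and $\Theta_1+\Theta_2$ respectively. This proves \eqref{CKNsum}, and the functions $F_{\phi,j}$ which realize the two minima show that both constants are sharp.

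The dilation $f\mapsto\lambda^{N/2-1}f(\lambda\,\cdot)$ sends $\nabla f$ to $(\nabla f)_\lambda$, and it multiplies $I_1$ by $\lambda^{2\kappa}$ and $I_2$ by $\lambda^{-2\kappa}$. Applying \eqref{CKNsum} to the dilate with $\lambda=\lambda_*$ gives \eqref{CKNprod}. Finally, suppose that $C_1(N,a)\le4\kappa$, and take $F=F_{\phi,0}$ with $\phi\in\cH_1$. Then $\nabla F$ is orthogonal to $\cG_1^{\rm dil}$, which consists of gradients of radial functions. Hence
\[
\tfrac12\Theta_1\le\delta_{1,a}(F)\le\tfrac12\delta_{2,a}(F)=\tfrac12\Theta_1,
\]
and equality holds throughout \eqref{CKNprod}.\qed

\end{document}
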